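\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lt}{\mathcal{L}_\theta}
\newcommand{\less}{\lambda_0^{ess}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the volume growth bound for the essential spectrum of graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Folz bounded the bottom of the essential spectrum of a graph Laplacian, bounded or not, by the exponential growth rate of volume in an adapted metric. We give a short proof of both of his bounds. The test functions are $\min(e^{-\alpha r},\eps)$, where $r$ is the distance from a fixed vertex. They satisfy an energy inequality with no error term, and the same inequality places them in the form domain. The second bound comes out in a sharper form, which is optimal for every growth rate.

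\medskip
\noindent {\it Key words:} Essential spectrum, graph Laplacian, adapted metric, volume growth. \\
\noindent {\it AMS 2020 Subject Classification:} Primary: 47A10, 31C25, 05C63.
\end{abstract}

\section{Introduction}

Our setting is that of Folz \cite{F}. The graph $\Gamma=(G,E)$ is simple, connected, locally finite and countably infinite. It carries symmetric weights $\pi_{xy}\geq 0$, positive exactly when $x\sim y$, and we put $\pi_x:=\sum_y\pi_{xy}$. Positive vertex weights $(\theta_x)_{x\in G}$ define a measure $\theta$, which is required to satisfy
\begin{equation}\label{mass}
\theta(U)=\infty\quad\text{for every infinite connected set } U\subset G.
\end{equation}
In particular $\theta(G)=\infty$. The norm of $L^2(\theta)$ is written $\|\cdot\|$.

The energy of a function $f:G\to\mathbb{R}$ is
\[
\E(f,f):=\frac12\sum_{x,y\in G}\pi_{xy}(f(x)-f(y))^2 .
\]
The form domain $\D(\E)$ is the closure of the finitely supported functions in the norm $\|f\|_{H^1}:=(\|f\|^2+\E(f,f))^{1/2}$. The nonnegative self-adjoint operator associated with $(\E,\D(\E))$ is $-\Lt$, where
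\[
(\Lt f)(x)=\frac1{\theta_x}\sum_{y\sim x}\pi_{xy}(f(y)-f(x)).
\]
This operator may be unbounded.

\subsection{Metrics and Volume}

{\bf Definition:} A metric $\rho$ on $G$ is called adapted if
\begin{equation}\label{adapted}
\sum_{y\sim x}\pi_{xy}\rho^2(x,y)\leq\theta_x\qquad(x\in G).
\end{equation}
In \cite{F} the edge lengths $\rho(x,y)$, $x\sim y$, must also be bounded above. We shall not need that condition.

Fix an adapted metric $\rho$ and a vertex $x_0$. The volume function and its exponential growth rate are
\[
V(R):=\theta(\{x:\rho(x_0,x)\leq R\}),\qquad
\mu:=\limsup_{R\to\infty}\frac1R\log V(R)\in[0,\infty].
\]

\subsection{Spectra}

Let $\less$ be the infimum of the essential spectrum of $-\Lt$, with $\inf\varnothing=\infty$. The model for the estimates below is a theorem on manifolds.

\begin{thm}
(Brooks, \cite{Br}) On a complete Riemannian manifold of infinite volume with exponential growth rate $\mu$, the essential spectrum of $-\Delta$ begins at or below $\mu^2/4$.
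\end{thm}

Fujiwara \cite{Fu} proved a version for the normalized Laplacian of an unweighted graph. The extension to general graph Laplacians is the main result of \cite{F}, where it appears as Theorems 1.3 and 1.4.

\begin{thm}\label{folz}
(Folz, \cite{F}) For every adapted metric, $\less\leq\mu^2/8$. If moreover $0<m\leq\rho(x,y)\leq M$ for all $x\sim y$, then
\[
\less\leq\frac1{m^2}\,\frac{(1-e^{M\mu/2})^2}{1+e^{M\mu}},
\]
the right side being read as $1/m^2$ when $\mu=\infty$.
\end{thm}

We prove the two bounds together. For $t\geq0$ let
\[
\Phi(t):=\frac{(1-e^t)^2}{1+e^{2t}}=\tanh(t)\tanh(t/2).
\]
This function increases from $0$ to $\Phi(\infty):=1$. Let $m\geq0$ be any number such that $\rho(x,y)\geq m$ for all $x\sim y$, and for $\alpha\in[0,\infty]$ set
\[
I(\alpha):=\begin{cases}\alpha^2/2&\text{if }m=0,\\ \Phi(m\alpha)/m^2&\text{if }m>0.\end{cases}
\]

\begin{thm}\label{main}
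$\less\leq I(\mu/2)$.
\end{thm}

The choice $m=0$, which is always allowed, is the first bound of Theorem~\ref{folz}. The second follows because $\Phi(m\mu/2)\leq\Phi(M\mu/2)$.

Folz's proof, like those of Brooks and Fujiwara, uses exponentials of tent functions. These are cut off on a finite set, and the resulting errors are estimated. The simplest earlier proof that we know is due to Haeseler, Keller and Wojciechowski \cite{HKW}. It covers regular Dirichlet forms without killing, and it allows a $\liminf$ in the definition of $\mu$, as Higuchi \cite{Hi} had done for manifolds. See \cite[Section 13.2]{KLW} for an exposition and \cite{Sh} for a recent extension along the same lines. (The short argument of Chen and Xiong \cite[Theorem 5.1]{CX} concerns manifolds, and bounds only the bottom of the spectrum.)

From \cite{HKW} we take two ideas: the test functions should be constant on a large ball, and weak convergence to zero can replace the cutoff on a finite set. The test functions of \cite{HKW} are also made to vanish outside a ball of twice the radius. Their energy is therefore bounded not by their own norm but by that of a companion function. This takes an edge estimate with six cases, and then a lemma showing that the two norms are asymptotically equal, which compares the volume at two radii.

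Our observation is that the outer cutoff can be dropped as well. With $u=e^{-\alpha r}$ and $u_\eps=u\wedge\eps$, the function $\log u_\eps$ is $\alpha$-Lipschitz, and this gives $\E(u_\eps,u_\eps)\leq I(\alpha)\|u_\eps\|^2$ at once. No cases, companion function or norm comparison remain. Giving up finite support costs nothing, because $u_\eps-u_\delta$ is finitely supported and the same inequality shows that $u_\delta\to0$ in $H^1$.

Section 2 contains the whole proof, which quotes nothing beyond the spectral theorem. The other two sections are complements. Section 3 recovers the $\liminf$ refinement with a few more lines, and Section 4 gives two examples.

\section{Proofs}

The two lemmas below are known in substance. The first is the computation of \cite{Fu} and \cite[Section 2]{F}, stated for an arbitrary Lipschitz exponent. The second is a standard criterion; see \cite[Proposition 2.1]{HKW}.

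\begin{lem}\label{energy}
Let $\alpha>0$, and let $f>0$ satisfy $|\log f(x)-\log f(y)|\leq\alpha\rho(x,y)$ for all $x\sim y$. Then $\E(f,f)\leq I(\alpha)\|f\|^2$.
\end{lem}

\begin{proof}
Let $x\sim y$, and put $a=f(x)$, $b=f(y)$, $s=\rho(x,y)$. Then
\begin{equation}\label{edge}
\frac{(a-b)^2}{a^2+b^2}=\Phi(|\log a-\log b|)\leq\Phi(\alpha s)\leq I(\alpha)s^2 .
\end{equation}
The last step uses $\Phi(t)=\tanh(t)\tanh(t/2)$: the concavity of $\tanh$ on $[0,\infty)$ makes $\Phi(t)/t^2$ decreasing, with limit $1/2$ at $0$, and $s\geq m$. Summing over the edges and applying \eqref{adapted}, we get
\[
\E(f,f)\leq I(\alpha)\sum_{x\in G} f^2(x)\sum_{y\sim x}\pi_{xy}\rho^2(x,y)\leq I(\alpha)\|f\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{weak}
If $v_n\in\D(\E)$ are unit vectors of $L^2(\theta)$ tending to $0$ pointwise, then $\less\leq\liminf_n\E(v_n,v_n)$.
\end{lem}

\begin{proof}
Being bounded in $L^2(\theta)$, the sequence tends to $0$ weakly. For $0\leq\lambda<\less$, the spectral projection $P$ of $-\Lt$ for $[0,\lambda]$ has finite rank, so $\|Pv_n\|\to0$. Hence $\E(v_n,v_n)\geq\lambda(1-\|Pv_n\|^2)\to\lambda$.
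\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\mu<\infty$, and fix $\alpha>\mu/2$. Let $r(x)$ be the infimum of the $\rho$-lengths of the edge paths from $x_0$ to $x$. Then $r(x)\geq\rho(x_0,x)$, and $|r(x)-r(y)|\leq\rho(x,y)$ for $x\sim y$. Each set $\{r<R\}$ is connected and has measure at most $V(R)<\infty$, so it is finite by \eqref{mass}. Put
\[
u:=e^{-\alpha r},\qquad u_\eps:=u\wedge\eps\quad(\eps>0).
\]
Since $2\alpha>\mu$, we have $\|u\|^2\leq\sum_{k\geq0}e^{-2\alpha k}V(k+1)<\infty$. Lemma~\ref{energy} applies to $u_\eps$, because $\log u_\eps=(-\alpha r)\wedge\log\eps$, and gives
\begin{equation}\label{key}
\E(u_\eps,u_\eps)\leq I(\alpha)\|u_\eps\|^2 .
\end{equation}

As $\delta\downarrow0$, dominated convergence gives $\|u_\delta\|\to0$, and so $\|u_\delta\|_{H^1}\to0$ by \eqref{key}. For $\delta<\eps$, the function $u_\eps-u_\delta$ vanishes off the finite set $\{u>\delta\}$. Therefore $u_\eps\in\D(\E)$.

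As $\eps\downarrow0$, monotone convergence gives
\[
\eps^{-2}\|u_\eps\|^2=\|(u/\eps)\wedge1\|^2\to\theta(G)=\infty .
\]
Since $0<u_\eps\leq\eps$, the unit vectors $u_\eps/\|u_\eps\|$ tend to $0$ uniformly. Lemma~\ref{weak} and \eqref{key} yield $\less\leq I(\alpha)$, and we let $\alpha\downarrow\mu/2$.

If $\mu=\infty$, there is something to prove only when $m>0$. In that case apply Lemma~\ref{weak} to the functions $\theta_x^{-1/2}{\bf 1}_{\{x\}}$, along a sequence of distinct vertices $x$. Their energies are $\pi_x/\theta_x$, which is at most $1/m^2$ by \eqref{adapted}.
\end{proof}

\section{Discreteness of the spectrum}

By Theorem~\ref{main}, the spectrum can be discrete only if $\mu=\infty$. In fact $R^{-1}\log V(R)$ must then tend to infinity, as was shown in \cite{HKW}. This refinement is no part of Theorem~\ref{folz}. We include it to show that the brevity of Section 2 does not depend on the use of a $\limsup$.

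\begin{prop}\label{liminf}
Let $\underline\mu:=\liminf_{R\to\infty}R^{-1}\log V(R)$. Then $\less\leq I(\underline\mu/2)$.
\end{prop}

\begin{proof}
By Theorem~\ref{main} we may assume $\underline\mu<\infty$. Fix $\alpha>\underline\mu/2$ and define $r$, $u$, $u_\eps$ as before; the sets $\{r<R\}$ are again finite. Given $\eps>0$, choose $R$ so that $\delta:=e^{-\alpha R}$ satisfies $\delta\leq\eps/2$ and $\delta^2V(R)\leq\eps^2$. The function $g_\eps:=u_\eps-u_\delta$ vanishes off the finite set $B:=\{r<R\}$.

Put $w:=((g_\eps+\delta)^2+\delta^2){\bf 1}_B$. For $x\sim y$ we have
\[
(g_\eps(x)-g_\eps(y))^2\leq I(\alpha)\rho^2(x,y)(w(x)+w(y)).
\]
Indeed, the left side is zero unless the edge meets $B$, and in that case the bound follows from \eqref{edge} for the function $g_\eps+\delta=u_\eps\vee\delta$. Summing as in Lemma~\ref{energy}, and using $\|\delta{\bf 1}_B\|\leq\eps$, we obtain
\[
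\E(g_\eps,g_\eps)\leq I(\alpha)\sum_{x\in G}w(x)\theta_x\leq I(\alpha)\big((\|g_\eps\|+\eps)^2+\eps^2\big).
\]
Now $0\leq g_\eps\leq\eps$, and $g_\eps\geq\eps/2$ on $\{u\geq\eps\}$, so $\|g_\eps\|/\eps\to\infty$ as $\eps\downarrow0$. Lemma~\ref{weak}, applied to $g_\eps/\|g_\eps\|$, gives $\less\leq I(\alpha)$. Let $\alpha\downarrow\underline\mu/2$.
\end{proof}

Up to scaling, the test functions of \cite{HKW} are the functions $u_\eps-u_\delta$ with $\delta=\eps^2$ and $r=\rho(x_0,\cdot)$. Choosing $\delta$ freely after $\eps$ is what removes their comparison of the volume at two radii.

\section{Examples}

{\bf 1.} Equality in Theorem~\ref{main}. Given $m,s>0$, take the nearest-neighbour graph on $\{0,1,2,\dots\}$ with
\[
\pi_{n,n+1}=e^{2sn},\qquad\theta_n=m^2\pi_n,\qquad\rho(k,n)=m|k-n| .
\]
Then \eqref{mass} and \eqref{adapted} hold, and $\mu=2s/m$. The unitary map $f\mapsto\theta^{1/2}f$ turns $-\Lt$ into a Jacobi matrix with diagonal entries $1/m^2$. Apart from the first pair, its entries next to the diagonal equal $-1/(2m^2\cosh s)$. A finite rank perturbation does not change the essential spectrum, so
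\[
\less=\frac1{m^2}\Big(1-\frac1{\cosh s}\Big)=\frac{\Phi(m\mu/2)}{m^2}.
\]
Thus the bound is attained for all $m,\mu\in(0,\infty)$. Letting $m\downarrow0$ with $\mu$ fixed shows that the constant $1/8$ is optimal too.

\bigskip
\noindent{\bf 2.} An infinite ball of finite volume. In \cite[Section 2]{F}, the finiteness of $\rho$-balls is deduced from \eqref{mass} and $\mu<\infty$. This step needs care, since balls may be disconnected. On the graph of Example 1, put $\rho(k,n)=|p_k-p_n|$. Here $(p_n)$ is an unbounded sequence of distinct nonnegative numbers with $p_0=0$ and $|p_{n+1}-p_n|\leq1$, which visits $[0,1]$ infinitely often. Choose $n_1<n_2<\cdots$ with $p_{n_j}\geq j$. Set $\theta_{n_j}=1$, set $\theta_n=2^{-n}$ for all other $n$, and let $\pi_{n,n+1}=\frac12(\theta_n\wedge\theta_{n+1})$.

Conditions \eqref{mass} and \eqref{adapted} hold, and $V(R)\leq R+2$ for $x_0=0$. Yet the unit ball about $0$ is infinite. This is why Section 2 uses the path distance $r$ in place of $\rho(x_0,\cdot)$.

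\end{document}
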